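\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Raz}{Raz}
\DeclareMathOperator{\CB}{CB}

\title{Explicit economical additive bases of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $h\ge 2$ we construct a set $A\subseteq\mb N$, with membership decidable in time polynomial in the number of digits, such that every $N\in\mb N$ is a sum of $h$ elements of $A$ in at least one and at most $\exp((\log N)^{o(1)})$ ways. This is an explicit counterpart of the Erd\H{o}s--Tetali theorem. It answers a question of Jain, Pham, Sawhney and Zakharov, together with its analogue in every order.
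\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\mb N=\{0,1,\ldots\}$, let $\sigma_{A,h}(N)$ count the tuples $(a_1,\ldots,a_h)\in A^h$ with sum $N$. Answering a question of Sidon, Erd\H{o}s \cite{Erd54} found a set with $1\le\sigma_{A,2}(N)\lesssim\log N$, and Erd\H{o}s and Tetali \cite{ET90} did the same for every order $h$. The Erd\H{o}s--Tur\'an conjecture \cite{ET41} asserts that $\log N$ cannot be replaced by a constant when $h=2$.

These sets are random, and Erd\H{o}s asked for an explicit one. Kolountzakis \cite{Kol95} gave a deterministic algorithm for $h=2$ which runs in time $N^{O(1)}$. Following Jain, Pham, Sawhney and Zakharov \cite{JPSZ}, we call $A$ \emph{explicit} if a deterministic algorithm decides whether $N\in A$ in time $(\log N)^{O(1)}$. They constructed an explicit set with $1\le\sigma_{A,2}(N)\le N^{O(1/\log\log N)}$, and reached $\exp(O(\sqrt{\log N}))$ under the assumption that large primes can be found quickly. They raised the problem of reaching $\exp((\log N)^{\eps})$. We solve this problem unconditionally and in all orders.

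\begin{theorem}\label{thm:main}
For every $h\ge2$ there are $c>0$ and an explicit set $A\subseteq\mb N$ such that $\sigma_{A,h}(N)\ge1$ for all $N\in\mb N$ and, for all large $N$,
\[\sigma_{A,h}(N)\le\exp\big((\log N)^{(\log\log\log N)^{-c}}\big).\]
\end{theorem}

Along the way we obtain explicit subsets of $\mb Z/Q\mb Z$, for infinitely many $Q$, whose $h$-fold representation function is asymptotically constant and of size $\exp((\log Q)^{o(1)})$ (Lemma~\ref{lem:iterate}).

The construction in \cite{JPSZ} rests on Ruzsa's modular basis \cite{Ruz90}, which is built from parabolas. We know of no analogue for $h\ge3$, and our method is different. Suppose that a set $\mc C$ represents each residue about $2^H$ times. Writing $d$ elements of $\mc C$ side by side gives a set with $2^{dH}$ representations. If we append to each piece a hash value of almost $H$ bits, computed with a random key, then almost all of this excess disappears. Having no randomness, we compute the key from the earlier digits of the element itself, somewhat as Goldreich and Wigderson \cite{GW02} draw an algorithm's random bits from its input. We show that for any given $N$, only a few initial segments of representations of $N$ lead to bad keys. The number of partial representations therefore grows only until it is large enough to supply good keys.

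To carry this out we compress the earlier digits to a short fingerprint, turn the fingerprint into keys, and design a hash function which tolerates arbitrary correlations between the keys of the $h$ summands. All three steps use known constructions of randomness extractors, which are stated in Section~\ref{sec:known}. Unlike the set in \cite{JPSZ}, ours has no short formula. Our method also does not reach $(\log N)^{O(1)}$, which is the natural next goal.

\subsection*{Notation}
We write $[N]=\{0,\ldots,N-1\}$, and logarithms are to base $2$. We fix $h$ and a prime $b>h$. Constants $c,C$ depend only on $h$ and may change from line to line. We write $x=y\pm z$ for $|x-y|\le z$, and omit rounding where it affects only constants. A function is \emph{explicit} if it is computable in polynomial time, with exponent depending only on $h$. For a sufficiently small $c_0>0$ we put
\[\eps(T)=(\log\log T)^{-c_0}.\]
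The \emph{entropy} of a random variable $X$ always means $-\log\max_x\Pr[X=x]$. We say that $Z$ is \emph{$\eta$-uniform given $W$} if $(Z,W)$ is within total variation distance $\eta$ of $(U,W)$, where $U$ is uniform and independent of $W$.

\section{Proof of Theorem~\ref{thm:main}}

\begin{definition}
A \emph{block} is a nonempty set $\mc C\subseteq[Q]$, where $Q$ is a specified power of $b$. Its \emph{length} is $T=\log Q$ and its \emph{thickness} is $H=\log(|\mc C|^h/Q)$. It is \emph{$\eta$-flat} if every residue modulo $Q$ is a sum of $h$ elements of $\mc C$ in $e^{\pm\eta}2^H$ ways. It is \emph{$G$-thin} if every residue is a sum of $h-1$ elements in at most $2^G$ ways.
\end{definition}

We view the elements of a block as strings of base-$b$ digits, least significant first. Concatenating $d$ copies of a block multiplies each of $T,H,\eta,G$ by $d$. Indeed, once the earlier digits of all the summands are chosen, the carry into the next copy is a known element of $[h]$. In a \emph{tagged concatenation} we also insert after some copies a string of fixed length, called a \emph{tag}, which is a function of the digits preceding it.

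\begin{lemma}\label{lem:base}
For large $n$, one can find in time $n^{O(1)}$ an $n^{-10}$-flat, $O(1)$-thin block whose length and thickness are $\Theta(\log n)$.
\end{lemma}

We prove this in Section~\ref{sec:base}. The main work lies in the next statement, proved in Sections~\ref{sec:step} and~\ref{sec:tools}.

\begin{proposition}\label{prop:step}
Let $\mc C$ be an $\eta$-flat, $G$-thin block of large length $T$ and thickness $H$. Suppose that
\[2^{(\log T)^{3/4}}\le d\le G,\qquad d^8G\le H,\qquad \eta\le 1/(3d),\]
and put $p=d^{4\eps(T)}$. There are two tagged concatenations of at most $2d$ copies of $\mc C$, with explicit tags and length in $[dT,CdT]$, which are $2d(\eta+2^{-\sqrt H})$-flat and $2pG$-thin. The first has thickness at least $dH$. The second has thickness in $[pH,2pH]$.
\end{proposition}

For a block $\mc C\subseteq[Q]$, let $\mc C|_t=\{a\bmod b^t:a\in\mc C\}$. Let $2^{\Delta(\mc C)}$ be the maximum, over $t_1,\ldots,t_h$ and $v$, of the number of solutions of $a_1+\cdots+a_h\equiv v\pmod Q$ with $a_j\in\mc C|_{t_j}$.

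\begin{lemma}\label{lem:iterate}
For large $n$ there is an $n^{-8}$-flat block $\mc C_n$, of length between $n$ and $n^2$, with $\Delta(\mc C_n)\le n^{O(\eps(n))}$. Membership in each $\mc C_n|_t$ can be tested in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\lambda=\log n$, and start with a concatenation of $\lambda^2$ copies of the block from Lemma~\ref{lem:base}. Its thickness is $\Theta(\lambda^3)$. Thickness never decreases below, so $2^{-\sqrt H}\le n^{-10}$ throughout. We keep a lower bound $\rho$ for $H/G$. Initially $\rho=\Theta(\lambda)$ and $T\le\rho^6$.

While $\rho<2^{\lambda^{0.9}}$, put $d=\rho^{1/8}$, concatenate $d$ copies so that $G\ge d$, and apply the first construction of Proposition~\ref{prop:step}. This multiplies $T$ by at most $d^3$ and $H/G$ by at least $d^{1/2}$. We replace $\rho$ by $d^{1/2}\rho$, which preserves $T\le\rho^6$. This phase ends after $O(\log\lambda)$ steps, with $T,H\le2^{O(\lambda^{0.9})}$.

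Now put $d=2^{\lambda^{0.8}}$, concatenate $d$ copies once, and apply the second construction until $T\ge n$. There are at most $\lambda^{0.2}$ steps. Each at worst halves $H/G$, so $H/G\ge d^8$ throughout. Each multiplies $T$ by at least $d$ and $H$ by $d^{O(\eps(n))}$. We end with $T=n^{1+o(1)}$ and $H\le n^{O(\eps(n))}$.

Taking $\eta\ge n^{-10}$, each of these $O(\lambda^{0.2})$ operations multiplies $\eta$ by at most $4d$ and $T$ by at least $d$. Thus $\eta\le n^{-8}$ at all times, and every use of the proposition was legitimate.

If $\mc C'$ is a tagged concatenation of $m$ copies of $\mc C$, then
\[\Delta(\mc C')\le h\Delta(\mc C)+m(H+1).\]
To see this, choose the truncated summands one copy at a time. Tag digits are determined by earlier digits. At most $h$ copies contain a point of truncation in their interior. In any other copy each summand is complete or absent, and substituting a fixed element of $\mc C$ for the absent ones shows that there are at most $2^{H+1}$ choices. The bound on $\Delta(\mc C_n)$ follows. Membership is tested by checking the copies recursively and recomputing the tags.
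\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Concatenate the blocks $\mc C_{2^i}$ for all large $i$, in increasing order. Let $A_t\subseteq[b^t]$ be the set of $t$-digit prefixes of the resulting infinite strings, and put
\[A=\bigcup_{t\ge0}\{a+b^tq:a\in A_t,\ q\in[hb]\}.\]
Since $[hb]\subseteq A$, every $N<h$ is represented. For $N\ge h$, choose $t$ with $hb^t\le N<hb^{t+1}$. By flatness there are $a_1,\ldots,a_h\in A_t$ with sum congruent to $N$ modulo $b^t$. Then $N-\sum_ja_j=b^tq$ with $q\in[hb]$, and adding $b^tq$ to $a_1$ gives a representation.

Every element of $A$ which is at most $N$ arises from some $t\le\lceil\log_b(N+1)\rceil$. These digits meet only blocks with $2^i=O(\log N)$, so $A$ is explicit. Choosing $t$ and $q$ for each summand and then counting block by block gives
\[\log\sigma_{A,h}(N)\le O(\log\log N)+\sum_{2^i=O(\log N)}\Delta(\mc C_{2^i})\le(\log N)^{O(\eps(\log N))}.\qedhere\]
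\end{proof}

\subsection{The initial block}\label{sec:base}
We use the random set of \cite{ET90}, at a density high enough that bounded independence suffices.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $Q\approx n^C$ be a power of $b$, and put $\mu=Q^{1/(2h-1)}$, $\theta=\mu^2/Q$ and $m=4h$. Then $Q^{h-1}\theta^h=\mu$, and $Q^{r-1}\theta^r\le1/\mu$ for $1\le r<h$. Include the elements of $[Q]$ in $\mc C$ with probability $\theta$, $2mh$-wise independently. Polynomials over $\mb F_Q$ give such a sample space of size $Q^{O(1)}$, which we can search. It remains to show that a suitable outcome exists.

Consider congruences $c_1a_1+\cdots+c_ra_r\equiv v$ with $r<h$ and with positive $c_i$ of sum at most $h$. With probability $1-O(Q\mu^{-m})$, none has $m$ pairwise disjoint solutions in $\mc C$ with distinct entries. In that case every solution has a repeated entry or meets a fixed set of size $O(1)$. By induction on $r$, each congruence has $O(1)$ solutions. This gives thinness, and it bounds the $h$-fold representations with a repeated entry.

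The number $Z_v$ of the other $h$-fold representations of $v$ has mean $\mu+O(1)$. In its $2m$th central moment, only those $2m$-tuples of solutions contribute in which each solution meets another. Such a tuple has at most $m$ connected components. The first solution in a component contributes a factor $O(\mu)$, and each solution meeting an earlier one contributes $O(1)$. So the moment is $O(\mu^m)$. With probability $1-O(Q\mu^{-m/2})=1-o(1)$, we get $Z_v=\mu+O(\mu^{3/4})$ for all $v$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

From now on $T,H,G,d$ are as in Proposition~\ref{prop:step}; note that $d\le H\le hT$. For a large constant $C_1$, put
\[\eps=\eps(T),\qquad\eps_1=\eps^{C_1},\qquad\eps_2=\eps_1^2,\qquad K=2^{(\log T)^{0.55}}.\]
We choose $c_0$ so that $\eps_2^{-2}\le\sqrt{\log\log T}$. Let $M$ be the largest power of $b$ not exceeding $2^{H-H/d}$. Define $E$ by $2^EM=2^{H+1}$, so that $E=H/d+O(1)$.

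A \emph{list} is a set $\mc L\subseteq(\bits T)^h$ of size at most $2^EM$ in which no string occurs more than $2^{E/2}$ times in any one coordinate. By flatness and thinness, the representations of any residue by $\mc C$ form a list.

\subsection{Keys and fingerprints}
We state five lemmas, whose proofs are in Section~\ref{sec:tools}.

A \emph{key of width $S$} is a sequence of $k$ strings of length $S$. Here $k=O(\log T)$ is a power of two fixed by Lemma~\ref{lem:hash}. Keys $s_1,\ldots,s_h$ for the $h$ summands form the rows of an $h\times k$ \emph{array}.

\begin{definition}
A set $\mc B$ of arrays is \emph{$\theta$-sparse in row $j$} if, for each $r$ and each value of the first $r-1$ columns, one can forbid at most $2^{\theta S}$ values of the $(j,r)$ entry, in such a way that every array in $\mc B$ has a forbidden entry.
\end{definition}

A union of $2^{0.1S}$ sets which are $0.8$-sparse in row $j$ is $0.9$-sparse in row $j$.

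\begin{lemma}\label{lem:hash}
For $CH\le S\le T^2$ there is an explicit function $F(s,y)\in\mb Z/M\mb Z$ of a key $s$ of width $S$ and a string $y\in\bits T$ with the following property. For every list $\mc L$ and every $g\colon\mc L\to\mb Z/M\mb Z$,
\[\#\Big\{y\in\mc L:g(y)+\sum_{j=1}^hF(s_j,y_j)=0\Big\}=\frac{|\mc L|}M\pm2^{(1-c)E}\]
for all arrays outside an exceptional set which is $0.8$-sparse in every row.
\end{lemma}

A \emph{block source of entropy $a$} is a random sequence $(X_1,\ldots,X_D)$ in which each $X_r$ has entropy at least $a$ conditioned on any value of $X_1,\ldots,X_{r-1}$. In the next two lemmas, strings have length at most $T^3$.

\begin{lemma}\label{lem:extract}
There are $D=O(\sqrt{\log T})$ and $K_0=2^{O(\sqrt{\log T})}$ such that the following holds for $w\ge C\log T$. There is an explicit function which maps any two independent block sources, each with $D$ terms and entropy $K_0w$, to a $2^{-w}$-uniform string of length $w$.
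\end{lemma}

\begin{lemma}\label{lem:finger}
Let $B$ be large and $\max(B,K)\le a\le T^2$. There is an explicit map from $B$-tuples of strings to $\bits{B^7a}$, the \emph{$a$-fingerprint}, with the following property. If $|\mc L_i|\le2^a$ for all $i$, then each fiber contains at most $2^{Ka}$ points of $\mc L_1\times\cdots\times\mc L_B$.
\end{lemma}

\begin{lemma}\label{lem:keys}
Let $0<\delta,\beta\le1/2$, let $S\le(\delta/k)^CL$, and let $(L/S)^C(k/\beta)^{C\log k}\le R\le S$. There are explicit maps $\kappa_i$, $i\in[R]$, from $\bits L$ to keys of width $S$ with the following property. If $\mc B$ is $0.9$-sparse in row $j$, then there is a set $\mc Z_j$ of at most $2^{\delta L}$ strings such that, for all $z_1,\ldots,z_h$ with $z_j\notin\mc Z_j$, the array with rows $\kappa_i(z_1),\ldots,\kappa_i(z_h)$ lies in $\mc B$ for at most $\beta R$ values of $i$.
\end{lemma}

\begin{lemma}\label{lem:color}
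Let $\nu=C\log\log T$, $R=d^{\eps_1}$ and $J=\nu2^{\eps_2^{-2}}$. There are explicit colorings $\chi_1,\ldots,\chi_J\colon[d]\to[R]$ with the following property. If $\mc D_1,\ldots,\mc D_J\subseteq[R]$ have density at most $R^{-1/\nu}$, then at most $d^\eps$ indices $i$ satisfy $\chi_\ell(i)\in\mc D_\ell$ for $\eps_2J$ or more values of $\ell$.
\end{lemma}

\subsection{Tags which supply their own keys}
The next lemma is the heart of the argument. Its trivial bound is $2^{d(H+1)}$.

\begin{lemma}\label{lem:self}
There are explicit functions $\tau_i(x_0,\ldots,x_i)\in\mb Z/M\mb Z$, $i\in[d]$, of strings in $\bits T$ with the following property. For any lists $\mc L_i$ and functions $g_i\colon\mc L_i\to\mb Z/M\mb Z$, the system
\[g_i(y_i)+\sum_{j=1}^h\tau_i(y_{0,j},\ldots,y_{i,j})=0\qquad(i\in[d])\]
has at most $2^{d^{2\eps}H}$ solutions with $y_i=(y_{i,1},\ldots,y_{i,h})\in\mc L_i$. Moreover, $\tau_i$ depends on $x_0,\ldots,x_{i-1}$ only through a string of $d^{2\eps}H$ bits.
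\end{lemma}

\begin{proof}
Take $\nu,R,J,\chi_\ell$ from Lemma~\ref{lem:color}, so that $1/\eps_2\le J\le(\log T)^{0.1}$. Put $\beta=R^{-1/\nu}$, $B=\lceil d^{1/J}\rceil$, $u=\lceil\eps_2J\rceil$ and
\[a_0=2d^\eps H,\qquad a(\ell,P)=a_0(4hK)^\ell B^P\qquad(0\le\ell\le J,\ 0\le P\le u).\]
Then $a(J,u)=a_0d^{O(\eps_2)}\le d^{2\eps}H$.

\emph{Construction.} Cut $[d]$ into consecutive intervals of size $B^\ell$, said to have \emph{level} $\ell$. Each interval of level $\ell\ge1$ has $B$ children of level $\ell-1$. (At the right end some may be short or empty.) For such an interval $I$ and a sequence $x=(x_i)$, regard the restriction of $x$ to each child as one string. For $1\le t'<B$ and $1\le P\le u$, form the $a(\ell-1,P)$-fingerprint of the first $t'$ children, with zeros in place of the others. For $0\le t<B$, the \emph{transcript} $z_{I,t}(x)$ records all these fingerprints with $t'\le t$. We pad all transcripts to a common length $L=a_0d^{O(\eps_2)}$.

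Put $\delta=a_0/L$ and $S_\ell=(100hk)^\ell d^{-C\eps_2}L$, with $C$ large. Then $d^{\eps/2}H\le S_\ell\le(\delta/k)^CL$ and $L/S_\ell=d^{O(\eps_2)}$. If the constant in $\nu$ is large enough, Lemma~\ref{lem:keys} applies with our $R$ and $\beta$. Let $\kappa^\ell$ and $F_\ell$ be the maps from Lemmas~\ref{lem:keys} and~\ref{lem:hash} for width $S_\ell$. If $i$ lies in child number $t+1$ of the level-$\ell$ interval $I$, its level-$\ell$ key is $s_{i,\ell}(x)=\kappa^\ell_{\chi_\ell(i)}(z_{I,t}(x))$. Define
\[\tau_i(x)=\sum_{\ell=1}^JF_\ell(s_{i,\ell}(x),x_i).\]
These keys depend only on $x_0,\ldots,x_{i-1}$ and have at most $d^{2\eps}H$ bits in total.

\emph{The inductive statement.} Let $I$ have level $\ell$. A \emph{system on $I$} consists of the equations for $i\in I$, with arbitrary functions $g_i$ and with only the terms of levels at most $\ell$ kept in $\tau_i$. It involves only the $y_i$ with $i\in I$. Call $i$ \emph{safe} if its equation has at most $2^{E+1}$ solutions $y_i\in\mc L_i$, whatever arrays are substituted for the keys of levels at most $\ell$.

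Say that the system has \emph{deficit $P$} if there are $u-P$ levels $\ell'>\ell$, with sets $\mc D_{\ell'}\subseteq[R]$ of density at most $\beta$, such that every unsafe $i\in I$ has $\chi_{\ell'}(i)\in\mc D_{\ell'}$ for all these levels. We claim that such a system has at most $2^{a(\ell,P)}$ solutions. The lemma is the case $\ell=J$, $P=u$.

The claim is trivial for $\ell=0$. If $P=0$, then at most $d^\eps$ indices are unsafe, by Lemma~\ref{lem:color}. Choosing the $y_i$ in order gives at most $2^{d^\eps(H+1)+d(E+1)}\le2^{a_0}$ solutions.

\emph{The inductive step.} Let $\ell,P\ge1$ and $a=a(\ell-1,P)$. If we fix the level-$\ell$ keys on a child and absorb their terms into the $g_i$, we obtain a system on that child. Safe indices stay safe, so this system has deficit $P$ and at most $2^a$ solutions.

For each $i\in I$ and each choice of arrays at the levels below $\ell$, Lemma~\ref{lem:hash} gives an exceptional set of level-$\ell$ arrays. There are at most $d2^{S_\ell/50}$ choices. The union $\mc B$ of these sets is therefore $0.9$-sparse in every row, and Lemma~\ref{lem:keys} gives sets $\mc Z_1,\ldots,\mc Z_h$ of size at most $2^{a_0}$.

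Given a solution, let $t<B$ be maximal such that, for every $j$, the transcript $z_{I,t}$ of summand $j$ lies in $\mc Z_j$. If there is no such $t$, put $t=0$. There are at most $B2^{ha_0}$ choices for $t$ and these $h$ transcripts. They determine the level-$\ell$ keys on the first $t+1$ children, so the solution on each of those children lies in a fixed set of size at most $2^a$. They also record the $a$-fingerprint of the first $t$ children of each summand. By Lemma~\ref{lem:finger}, there are at most $2^{hKa}$ choices on the first $t$ children together. There are at most $2^a$ choices on the next child.

Consider any later child, with the solution on the earlier children already chosen. Among the transcripts which provide its keys, that of some summand $j$ lies outside $\mc Z_j$. Hence the set $\mc D_\ell$ of colors whose array lies in $\mc B$ has density at most $\beta$. Every index whose color is outside $\mc D_\ell$ is safe for the system on this child. That system thus has deficit $P-1$, and at most $2^{a/B}$ solutions.

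The logarithm of the total number of solutions is at most
\[\log B+ha_0+hKa+a+a\le4hKa=a(\ell,P).\qedhere\]
\end{proof}

\subsection{Restoring flatness and thinness}
Lemma~\ref{lem:self} gives only an upper bound. To get an asymptotic count, we leave a few copies untagged and extract one more key from them. This key is good for almost all representations, and Lemma~\ref{lem:self} shows that the remaining ones are negligible.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $S=d^{3\eps}H$, and take $F$ from Lemma~\ref{lem:hash} for width $S$. An element of the new block begins with $p$ untagged copies of $\mc C$, called the \emph{pool}. In it we mark off $2Dk$ consecutive groups of $2K_0S/H$ copies each; they fit because $4DkK_0\le d^\eps$. Applying Lemma~\ref{lem:extract} with $w=S$ to each run of $2D$ groups gives the $k$ entries of a key $s$.

After the pool come $x_0,t_0,\ldots,x_d,t_d$. Here $x_i\in\mc C$, and the tags $t_i\in[M]$ are given by
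\[t_i\equiv F(s,x_i)+\tau_i(x_0,\ldots,x_i)\quad(i<d),\qquad t_d\equiv F(s,x_d)+\Phi\pmod M.\]
To define $\Phi$, view the $2G$-fingerprint of $(x_0,\ldots,x_{d-1})$ as an integer $\phi<2^{2d^7G}$. Put $W=2^{4hd^7G}$ and $\Phi=\sum_{r=1}^h\phi^rW^{r-1}$. A sum of $h-1$ such numbers is less than $W^h\le M$. Its base-$W$ digits are the power sums of the fingerprints, so it determines them up to order.

This is the second construction. The first is obtained by omitting $t_0,\ldots,t_{d-1}$. With $m$ tags the thickness is $(p+d+1)H-m\log M$, which gives the stated bounds on thickness. The bounds on length are clear.

\emph{Thinness.} Fix a residue, and count its representations by $h-1$ summands. There are at most $2^{pG}$ choices on the pool, and at most $h2^G$ choices for the last copy together with the carry into it. The last tag then determines the sum of the $\Phi$'s, and so the fingerprints up to order. Allowing for the carry, each $x_i$ of each summand lies in a fixed set of size at most $h2^G\le2^{2G}$. By Lemma~\ref{lem:finger}, the count is at most $2^{pG}\cdot h2^G\cdot h!\,2^{2hKG}\le2^{2pG}$.

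\emph{Flatness.} Fix a residue, and count its representations by $h$ summands. Given the carry into copy $i$, the tuple $y_i$ of entries in that copy ranges over a list, and the carry out of it is a function of $y_i$. Given also the strings through which $\tau_i$ or $\Phi$ depends on earlier copies, the congruence for the tag has the form treated in Lemma~\ref{lem:hash}. Let $\mc B$ be the union of the exceptional sets over all $i$, all carries and all values of these strings. There are at most $(d+1)h2^{hd^{2\eps}H}$ sets, so $\mc B$ is $0.9$-sparse in row $1$.

There are $e^{\pm p\eta}2^{pH}$ solutions on the pool. Call one \emph{bad} if its array of keys lies in $\mc B$. After a solution which is not bad, each tagged copy can be chosen in $e^{\pm(\eta+2^{-\sqrt H})}2^H/M$ ways, and each untagged copy in $e^{\pm\eta}2^H$ ways, whatever the earlier choices were.

To count bad solutions, sample the pool one copy at a time, uniformly from the list determined by the carry. Each solution has probability at least $2^{-pH}/e$. At every step the first summand has entropy at least $H-G-1\ge H/2$. Condition on the copies before the $r$th run of $2D$ groups. This fixes the forbidden values of the $(1,r)$ entry. On the first $D$ groups of the run, the first summand is a block source of entropy $K_0S$. For each of the $h$ possible carries into the last $D$ groups, sampling those groups with that carry gives another such source, independent of the first. By Lemma~\ref{lem:extract} and a union bound over the carry, the entry is forbidden with probability at most $h(2^{-0.1S}+2^{-S})$. Hence there are at most $2^{pH-S/20}$ bad solutions.

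In the first construction a bad solution has at most $2^{(d+1)H+1}$ extensions. In the second it has at most $h^d2^{d^{2\eps}H}2^{H+1}$. For this last bound, fix the carries into $x_0,\ldots,x_{d-1}$, absorb the terms $F(s,x_i)$ into the $g_i$, and apply Lemma~\ref{lem:self}. In both cases the bad solutions change the count by a proportion at most $2^{-H}$. The new block is therefore flat with error at most
\[(p+d+1)\eta+(d+2)2^{-\sqrt H}\le2d(\eta+2^{-\sqrt H}).\qedhere\]
\end{proof}

\section{The pseudorandom ingredients}\label{sec:tools}

\subsection{Known constructions}\label{sec:known}
We use the following six results. All the maps are explicit.
\begin{enumerate}
\item[(E1)] \emph{Seeded extractors} \cite{GUV09}. There is a map $\Ext\colon\bits n\times\bits{O(\log(n/\eta))}\to\bits m$ such that $\Ext(X,W)$ is $\eta$-uniform given $W$, whenever $X$ has entropy at least $2m+C\log(n/\eta)$ and $W$ is an independent uniform seed.

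\item[(E2)] \emph{Raz's extractor} \cite{Raz05}. Let $w\ge\log(nS)$ and $S\ge Cw$. There is a map $\Raz\colon\bits S\times\bits n\to\bits w$ with the following property. If $X$ and $Y$ are independent, with entropies at least $0.6S$ and $Cw$, then $\Raz(X,Y)$ is $2^{-w}$-uniform given $X$, and also given $Y$.

\item[(E3)] \emph{Correlation breakers} (\cite{CL22,Li23}; see \cite[Section~2.9]{LZ24}). Let $w\ge\log n$. There is a map $\CB\colon\bits n\times\bits{Ct^3w}\times\bits w\to\bits w$ with the following property. Suppose that $(X_1,\ldots,X_t)$ is independent of $(Z_1,\ldots,Z_t)$, that $X_1$ has entropy at least $Ct^3w$, and that $Z_1$ is uniform. Let $\alpha_1,\ldots,\alpha_t$ be fixed, with $\alpha_j\ne\alpha_1$ for $j>1$. Then $\CB(X_1,Z_1,\alpha_1)$ is $2^{-w}$-uniform given all the $Z_j$ and all the $\CB(X_j,Z_j,\alpha_j)$ with $j>1$.

\item[(E4)] \emph{Somewhere condensers} \cite{BKSSW10,Zuc07}. Fix $c'>0$. For $\delta\le1/2$ and $L\ge\delta^{-C}$ there are $\delta^{-O(1)}$ maps $\bits L\to\bits{L'}$, where $L'=\delta^{O(1)}L$, with the following property. If $X$ has entropy at least $\delta L$, then the tuple of its images is within distance $1/4$ of a convex combination of distributions, in each of which some image has entropy at least $(1-c')L'$.

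\item[(E5)] \emph{Kakeya sets for curves} \cite[Section~4]{DKSS13}. Let $\mc K\subseteq\mb F_q^n$ and $t<\beta q$. Suppose that through every point of $\mb F_q^n$ there passes a polynomial curve of degree at most $t$ which lies in $\mc K$ for at least $\beta q$ values of its parameter. Then $|\mc K|\ge(\beta q/2t)^n$.

\item[(E6)] \emph{Expander walks} (see \cite[Section~3]{HLW06}). Let $0<\theta\le1$ and $m\ge C\nu/\theta$. A string of length $2m$ encodes a walk $v_1,\ldots,v_\nu$ in an expander on $\bits m$ of degree $2^{m/\nu}$. If $\mc D$ has density at most $2^{-m/2\nu}$, then the proportion of strings with at least $\theta\nu$ vertices in $\mc D$ is at most $2^\nu(2^{-m/2\nu}+2^{-cm/\nu})^{\theta\nu}\le2^{-\Omega(\theta m)}$.
\end{enumerate}

\subsection{Hashing with correlated keys}
We hash in pieces of geometrically decreasing size, as in \cite{CRSW13}. Within a piece, the summands are told apart by short advice strings, following \cite{CGL16}.

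\begin{proof}[Proof of Lemma~\ref{lem:hash}]
By symmetry it suffices to treat row $1$. We first build one piece. Let $2^E\le N\le2^{H+2}$, let $w=c\log N$ with $c$ small, and let $M'\le2^w$ be a power of $b$. For a string $x$, let $P_x$ be the polynomial over $\mb F_{2^{10w}}$ whose coefficients spell $x$. For $s=(s^1,s^2,s^3)\in(\bits S)^3$, put
\[\rho=\Raz(s^1,y)\in\mb F_{2^{10w}},\qquad\alpha=(\rho,P_y(\rho),P_s(\rho)),\]
\[f(s,y)=\CB(s^3,\Raz(s^2,y),\alpha)\bmod M'.\]
Here $\CB$ has $t=h$ and output length $30w$, and the second call to $\Raz$ has the output length $O(w)$ which $\CB$ requires. We claim that if $\mc L'\subseteq\mc L$ has size at most $N$, and $g'$ is any function on $\mc L'$, then
\begin{equation}\label{eq:piece}
\#\Big\{y\in\mc L':g'(y)+\sum_jf(s_j,y_j)\equiv0\bmod M'\Big\}=\frac{|\mc L'|}{M'}\pm2^{-3w}N
\end{equation}
outside a set of $h\times3$ arrays which is $0.8$-sparse in row $1$. We may assume $|\mc L'|\ge2^{-3w}N$. Note that if $Y$ is uniform on a subset of $\mc L'$ of size at least $2^{-30hw}N$, then $Y_1$ has entropy at least $\frac13\log N$. Write $\rho_j,\alpha_j$ for the values computed by summand $j$.

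\emph{First column.} Let $Y$ be uniform on $\mc L'$. Forbid $s_1^1$ if $\rho_1$ is not $2^{-6w}$-uniform. Forbid it also if, with probability more than $2^{-6w}$, some $j$ has $Y_j\ne Y_1$ and $P_{Y_j}(\rho_1)=P_{Y_1}(\rho_1)$. Each rule forbids fewer than $2^{0.6S}$ strings, since otherwise a uniformly random forbidden string would contradict one of the two conclusions of (E2). If $s_1^1$ is not forbidden then, whatever the rest of the array is, all but $O(2^{-6w}N)$ tuples satisfy
\begin{equation}\label{eq:advice}
\alpha_j\ne\alpha_1\quad\text{whenever}\quad(s_j,y_j)\ne(s_1,y_1).
\end{equation}

\emph{Second column.} Given the first column, partition $\mc L'$ into classes according to $g'\bmod M'$, the pairs $(\rho_j,P_{y_j}(\rho_j))$, and the set $\{j:y_j=y_1\}$. Discard the classes smaller than $2^{-30hw}N$; this loses at most $2^{-6w}N$ tuples. For $Y$ uniform on a remaining class, put $Z_j=\Raz(s_j^2,Y_j)$. Forbid $s_1^2$ if $Z_1$ fails to be $2^{-6w}$-uniform for some class. By (E2), this forbids at most $2^{0.6S+O(w)}$ strings.

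\emph{Third column.} Fix the first two columns, a remaining class, a set $I\ni1$ of summands, and strings $\alpha_j$ with $\alpha_j\ne\alpha_1$ for $j\notin I$. Consider the probability, for $Y$ uniform on the class, that
\[g'+|I|\CB(s_1^3,Z_1,\alpha_1)+\sum_{j\notin I}\CB(s_j^3,Z_j,\alpha_j)\equiv0\pmod{M'}.\]
Forbid $s_1^3$ if some choice of $(s_j^3)_{j\notin I}$ makes this probability differ from $1/M'$ by more than $2^{-5w}$. Suppose that $2^{0.6S}$ strings were forbidden with deviations of the same sign. Let $X_1$ be uniform among them, and let the $X_j$ be the corresponding choices of $s_j^3$. Since $|I|\le h<b$ is invertible modulo $M'$, (E3) shows that the average probability is $1/M'+O(2^{-6w})$, a contradiction. Over all classes, sets $I$ and strings $\alpha_j$, we forbid at most $2^{0.6S+O(w)}\le2^{0.8S}$ strings.

For a fixed array, the $\alpha_j$ and the set $I=\{j:(s_j,y_j)=(s_1,y_1)\}$ are constant on each class. Summing over the remaining classes which satisfy \eqref{eq:advice} proves \eqref{eq:piece}.

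Now put $N_1=2^{E+1}M$ and $N_{r+1}=N_r/M_r$, where $M_r$ is the largest power of $b$ with $M_r\le N_r^c$ and $M_1\cdots M_r\le M$. After $O(\log T)$ steps the product of the $M_r$ is $M$. Let $f_r\in[M_r]$ be the piece for $(N_r,M_r)$, using the $r$th triple of entries of the key. Set $F=\sum_rM_1\cdots M_{r-1}f_r$.

Let $\mc L_r$ be the set of tuples which satisfy the equation of the lemma modulo $M_1\cdots M_{r-1}$. On $\mc L_r$, the equation modulo $M_1\cdots M_r$ has the form in \eqref{eq:piece}. Both $\mc L_r$ and the corresponding $g'$ depend only on earlier columns. So, as long as no entry is forbidden,
\[|\mc L_{r+1}|/N_{r+1}=|\mc L_r|/N_r\pm2^{-2cE}.\]
The ratio starts at most $1/2$ and so stays below $1$. Summing the errors proves the lemma.
\end{proof}

\subsection{Fingerprints}
The proof of Lemma~\ref{lem:extract} follows the extractors of Rao \cite{Rao09} and of Barak, Rao, Shaltiel and Wigderson \cite{BRSW12}, with the merging step done as in \cite{Coh16}. We include it because we need an error which is almost exponentially small in the entropy.

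\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $t=2^{\sqrt{\log T}}$. Choose $\Ext$ and $\CB$, each with error at most $2^{-2w}$, so that the output of each is a seed (second argument) for the other. The two seed lengths are $O(w)$ and $O(t^3w)$. We take $K_0=Ct^3$.

Call the sources $X$ and $Y$. Apply to $Y_1$ an extractor (E1) of error $1/4$ with all its seeds, obtaining $T^{O(1)}$ seeds $W_i$ for $\Ext$. In round $r=1,2,\ldots$, compute $Z_i=\Ext(X_r,W_i)$ and split the indices into groups of size $t$. Each group yields one new seed, the bitwise sum of $\CB(Y_{r+1},Z_i,i)$ over the group. After $O(\sqrt{\log T})$ rounds one seed remains, and we output its first $w$ bits.

At least half of all seeds $W$ make $\Ext(X_1,W)$ $2^{1-2w}$-uniform. By (E1), all but $2^{O(w)}$ values of $Y_1$ produce such a seed. The other values have total probability at most $2^{-2w}$, so fix a value which does.

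Suppose that in round $r$ some $Z_i$ is nearly uniform given $X_{<r},Y_{\le r}$. Under this conditioning all the $Z$'s are functions of $X_r$, which is independent of $Y_{r+1}$. By (E3), the new seed from the group of $i$ is nearly uniform given $X_{\le r},Y_{\le r}$. Under the latter conditioning it is a function of $Y_{r+1}$, which is independent of $X_{r+1}$. By (E1), the corresponding $Z$ in round $r+1$ is nearly uniform given $X_{\le r},Y_{\le r+1}$. Each round adds $O(2^{-2w})$ to the error, and the lemma follows.
\end{proof}

The last step of the next proof is a container argument in the style of Kleitman and Winston \cite{KW82}.

\begin{proof}[Proof of Lemma~\ref{lem:finger}]
We may round $B$ up to a power of two. For a dyadic interval $I$ of coordinates, write $\mc L_I=\prod_{i\in I}\mc L_i$. An \emph{$r$-cut} of $I$ divides it into $r$ pieces at the midpoints of $r-1$ nested dyadic subintervals. There are at most $B^2$ such cuts. Put $w=a/K_0$. For every two disjoint dyadic intervals and every $D$-cut of each, the fingerprint records the output of Lemma~\ref{lem:extract} on the pieces. Its length is $O(B^6w)$.

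\emph{Large sets support block sources.} Put $a_r=(5\log B)^ra$. We claim that every subset of $\mc L_I$ of size at least $2^{a_r}$ supports a block source of entropy $a$ for some $r$-cut. This is clear for $r=1$. For $r>1$, call a value on the left half of $I$ \emph{heavy} if it has at least $2^{a_{r-1}}$ continuations in the set. If there are $2^{2a}$ heavy values, apply induction to their continuations. At least $2^a$ of them give the same cut, and we are done.

Otherwise, either the continuations of some heavy value or the projection to the left half form a set at least $2^{-a_{r-1}-1}$ times as large as ours. A block source on that set extends to one on ours, so we may repeat the argument in that half. We cannot descend to a single coordinate, since the set would still have more than $2^a$ elements there. This proves the claim.

\emph{Few points have large degree.} Put $e=a_D$ and fix a value of the fingerprint. For disjoint dyadic $I,I'$, call $x\in\mc L_I$ and $x'\in\mc L_{I'}$ \emph{compatible} if they produce the recorded outputs for this pair of intervals. Let $\mc A'\subseteq\mc L_{I'}$ have more than $2^{2e}$ elements. From the uniform measure on $\mc A'$, repeatedly subtract the largest possible multiple of a block source on the remaining support. This shows that the measure is within $2^{-e}$ of a convex combination of block sources. By Lemma~\ref{lem:extract}, a block source on $\mc L_I$ is compatible with an independent uniform element of $\mc A'$ with probability at most $2^{1-w}+2^{-e}$. By the claim, fewer than $2^e$ points of $\mc L_I$ are compatible with more than $2^{-w/2}|\mc A'|$ points of $\mc A'$. We say that these points have \emph{large degree} to $\mc A'$.

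\emph{Covering the fiber.} At each dyadic scale we cover the fiber by boxes $\prod_I\mc A_I$, where $I$ runs over the intervals of that scale and $|\mc A_I|\le2^{2e}$. At the smallest scale one box suffices. Merging neighboring intervals gives boxes at the next scale with factors of size at most $2^{4e}$. Call a factor \emph{big} if it has more than $2^{2e}$ elements.

While a box has a big factor $\mc A_I$, we split it as follows. One new box replaces $\mc A_I$ by its points of large degree to some other big factor; there are at most $B2^e\le2^{2e}$ of them. For every other $x\in\mc A_I$, a new box replaces $\mc A_I$ by $\{x\}$ and each other big factor by its points compatible with $x$.

Along any branch there are at most $B$ splits. At most $4e/w+1$ are of the second kind, since each of those shrinks every other big factor by a factor of $2^{w/2}$. At the top scale each box has at most $2^{2e}$ points. The logarithm of the size of the fiber is therefore at most
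\[\big(B+4e(4e/w+1)\big)\log B+2e\le2^{O(\sqrt{\log T}\log\log T)}a\le Ka.\qedhere\]
\end{proof}

\subsection{Keys and colorings}
Both remaining lemmas come from a condenser whose number of seeds does not grow with the length of its input. As in \cite{Raz05,Zuc07}, we compose a somewhere condenser with a merger, here the curve merger of Dvir and Wigderson \cite{DW11}. Repeating the maps of a family cyclically at most doubles the proportion of bad ones, so below it suffices to construct \emph{at most} $R$ maps.

\begin{lemma}\label{lem:cond}
Let $0<\delta,\beta,\gamma\le1/2$, let $m\le\delta^CL$, and let $(L/(m\beta\gamma))^{C/\gamma}\le R\le m$. There are $R$ explicit maps $\bits L\to\bits m$ with the following property. For every set $\mc B$ of size at most $2^{(1-\gamma)m}$, at most $2^{\delta L}$ strings are sent into $\mc B$ by more than $\beta R$ of the maps.
\end{lemma}

\begin{proof}
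Apply (E4) with $c'$ small, and cut each image into pieces of length $2m$. Read each piece as a walk with $\lceil1/\gamma\rceil$ vertices, as in (E6). This gives $t\le(L/(m\gamma))^{O(1)}$ vertices in all. Let $q\approx(2t/\beta)^{4/\gamma}$ be a power of two, and identify $\bits m$ with a vector space over $\mb F_q$. Interpolate a curve of degree less than $t$ through the vertices. Our maps are its $q$ values.

Let $\mc Z$ be the union of the curves of degree at most $t$ which lie in $\mc B$ for at least $\beta q$ parameters. By a random choice, $m2^m/|\mc Z|$ translates of $\mc Z$ cover the space. Applying (E5) to the union of the same translates of $\mc B$ gives
\[m2^m|\mc B|/|\mc Z|\ge2^{(1-\gamma/4)m},\]
and hence $|\mc Z|\le2^{(1-\gamma/2)m}$.

If a string is sent into $\mc B$ by more than $\beta q$ maps, then all its vertices lie in $\mc Z$. By (E6), all its images under (E4) then lie in a fixed set of density $2^{-cL'}$, where $c$ does not depend on $c'$. For $c'<c/2$, (E4) shows that there are at most $2^{\delta L}$ such strings.
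\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
Put $\gamma=1/(20h)$. We allow arrays whose columns have different widths, and measure sparsity in each column against its own width. We use two operations on a sequence of at most $k$ strings, and apply them to every row of an array.

\emph{Condensing} chooses one index and applies the corresponding map of Lemma~\ref{lem:cond}, with parameters $\delta',\beta/k^2,\gamma$, to every string. All the outputs have the same length $m$. Let $\mc B$ be a set of output arrays which is $(1-2\gamma)$-sparse in row $j$. Given the first $r-1$ input columns, the union over all indices of the forbidden values in column $r$ has size at most $m2^{(1-2\gamma)m}\le2^{(1-\gamma)m}$. Forbid the inputs which are exceptional for this union in Lemma~\ref{lem:cond}. We see that the input arrays sent into $\mc B$ by more than a proportion $\beta/k$ of the indices form a set which is $\delta'$-sparse in row $j$.

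\emph{Splitting} replaces each string $z$ of length $m$ by the pair $(z',z)$, where $z'$ consists of the first $m/(4h)$ bits of $z$. Consider the preimage of a set which is $1/2$-sparse in row $j$. At most $2^{m-m/(8h)}$ strings $z$ have a forbidden prefix. A column of prefixes has $m/4$ bits, so at most $2^{m/4+m/2}$ strings $z$ are forbidden for some value of that column. The preimage is therefore $(1-2\gamma)$-sparse in row $j$.

Condense the input with $\delta'=\delta$. Then, $\log k$ times, split and condense with $\delta'=1/2$. Each of these rounds shrinks the width by a constant factor, and we arrange that the final width is $S$. The maps $\kappa_i$ correspond to the sequences of indices, of which there are at most $(L/S)^C(k/\beta)^{C\log k}$. Pulling $\mc B$ back through all the operations gives a set of one-column arrays which is $\delta$-sparse in row $j$, and we let $\mc Z_j$ be its set of forbidden strings. The total proportion of indices lost is at most $(1+\log k)\beta/k\le\beta$.
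\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Apply Lemma~\ref{lem:cond} with $L=\log d$, $m=2\log R$, $\delta=\eps$, $\beta=\eps_2/2$, $\gamma=c\eps_2$ and $2^{\eps_2^{-2}}$ maps. This is permitted because $C_1$ is large. Read each image of $i\in[d]$ as a walk with $\nu$ vertices in $[R]$. The $J$ vertices so obtained are the colors $\chi_\ell(i)$.

The union $\mc D$ of the sets $\mc D_\ell$ has density at most $JR^{-1/\nu}\le R^{-1/2\nu}$. Call a walk \emph{bad} if it has at least $\eps_2\nu/2$ vertices in $\mc D$. By (E6), there are at most $2^{(1-\gamma)m}$ bad walks. So, for all but $d^\eps$ indices $i$, at most a proportion $\eps_2/2$ of the walks of $i$ are bad. Each such index has fewer than $\eps_2J$ colors in $\mc D$.
\end{proof}

\end{document}
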